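\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Sharp Harnack-type estimates]{Sharp Harnack-type estimates for nonlocal doubly nonlinear parabolic equations in the whole fast diffusion range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\partial_t(|u|^{q-1}u)+\mathcal Lu=0$, where $\mathcal L$ is of fractional $p$-Laplace type with a measurable kernel, for all $q>p-1$. Let $q_c=N(p-1)/(N-sp)_+$. For $q<q_c$ we prove the pointwise Harnack inequality without a time gap, for time-dependent kernels and locally nonnegative solutions. For $q\ge q_c$ we show that it is false. What survives is a bound for the $L^{p-1}$ mean by the pointwise infimum, again without a time gap if the kernel does not depend on time. The exponent $p-1$ cannot be increased. We also prove local boundedness under the optimal integrability condition.
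\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset\R^N$ be bounded and open, and let $E_T=E\times(0,T)$. We consider
\begin{equation}\label{eq}
\partial_t(|u|^{q-1}u)+\mathrm{P.V.}\int_{\R^N}J\big(u(x,t)-u(y,t)\big)K(x,y,t)\,dy=0\quad\text{in }E_T,
\end{equation}
where $J(\xi)=|\xi|^{p-2}\xi$. The kernel is measurable, symmetric in $x,y$, and satisfies
\[
\Lambda^{-1}|x-y|^{-N-sp}\le K(x,y,t)\le\Lambda|x-y|^{-N-sp},\qquad s\in(0,1).
\]
Throughout the paper $0<p-1<q$, and
\[
\alpha:=q+1-p>0,\qquad \lambda_r:=rsp-N\alpha .
\]
Thus $\lambda_q>0$ exactly when $q<q_c:=N(p-1)/(N-sp)_+$.

For the local equation $\partial_tu^q=\Delta_pu$, the intrinsic Harnack inequality holds when $q<N(p-1)/(N-p)_+$ and fails otherwise \cite{BDGLS,DGV}. Beyond this threshold, the substitutes in \cite{BV,DGV} have constants that depend on a ratio of norms of the solution.

For \eqref{eq}, integral Harnack estimates were proved in \cite{CCI} for $q=1$, in \cite{CDS1} for $p=2$, and by Shang and Zhang \cite{SZ} in general. The paper \cite{SZ} contains three local estimates. The first is an $L^r$--$L^\infty$ bound for $\lambda_r>0$, which for large $r$ presupposes boundedness. The others are an $L^q$--$L^q$ inequality and, for $\lambda_q>0$, an $L^q$--$L^\infty$ inequality. In all three the tail of $u_+$ appears on the right-hand side, and the only infima are infima of integrals.

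Pointwise inequalities are more recent. Savchenko, Skrypnik and Yevgenieva \cite{SSY} proved one when $\lambda_{p-1}>0$, and left the rest of the range $\lambda_q>0$ open. Cassanello, De Filippis and Stanko \cite{CDS2} removed the time gap and reached $\lambda_q>0$ for time-independent kernels and globally nonnegative solutions, using a comparison principle. For time-dependent kernels they still need $\lambda_{p-1}>0$. When $\lambda_q\le0$, they bound a space-time integral of $u^{p-1}$ by the value of $u$ at a point.

Here we prove the pointwise inequality for all kernels in the full range $\lambda_q>0$, and we determine the optimal inequality on time slices when $\lambda_q\le0$. There are three main ingredients. An iteration over doubly exponential truncation levels replaces the comparison principle. A local version of the B\'enilan--Crandall estimate \cite{BC} removes the time gap when solutions need not be bounded. A logarithmically corrected barrier gives the counterexamples, including at $q=q_c$.

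\smallskip
We write $\delta v=v(x)-v(y)$ and
\[
\E(u,\varphi)=\frac12\iint_{\R^N\times\R^N}J(\delta u)\,\delta\varphi\,K\,dx\,dy .
\]
The space $W_0^{s,p}(D)$ consists of the functions in $W^{s,p}(\R^N)$ that vanish outside $D$.

\begin{definition}
Let $u\in C_{\rm loc}(0,T;L^{q+1}_{\rm loc}(E))\cap L^p_{\rm loc}(0,T;W^{s,p}_{\rm loc}(E))$, and suppose that $\int_{\R^N}|u|^{p-1}(1+|y|)^{-N-sp}dy\in L^1_{\rm loc}(0,T)$. We call $u$ a weak subsolution (supersolution) if
\[
-\int_{t_1}^{t_2}\!\!\int_D|u|^{q-1}u\,\partial_t\varphi\,dx\,dt+\int_{t_1}^{t_2}\E(u,\varphi)\,dt\le(\ge)\,0
\]
whenever $D\times[t_1,t_2]\Subset E_T$ and $0\le\varphi\in W_0^{1,q+1}(t_1,t_2;L^{q+1}(D))\cap L^p(t_1,t_2;W_0^{s,p}(D))$. A weak solution is both.
\end{definition}

Let $K_\rho$ be the cube with centre $x_0$ and side $\rho$, and let $Q_{\rho,\theta}=K_\rho\times(t_0-\theta,t_0]$. Suprema and infima are essential ones. Unless otherwise stated, constants depend only on the data $N,p,s,q,\Lambda$. Put
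\[
\I_\pm=\int_{t_0-\theta}^{t_0}\int_{\R^N}\frac{u_\pm^{p-1}(y,t)}{(\rho+|y-x_0|)^{N+sp}}\,dy\,dt,
\qquad
\HH=\inf_{K_\rho}u^q(\cdot,t_0)+\Big(\frac\theta{\rho^{sp}}\Big)^{\frac q\alpha}+\I_- .
\]
Up to a constant, $\I_\pm$ dominate the tails used in \cite{SZ}. If $u\ge0$ in $Q_{4\rho,\theta}$, then $\I_-$ is comparable to the negative tail used there.

We begin with boundedness.

\begin{theorem}\label{T:bdd}
Let $\lambda_r\ge0$. If a weak subsolution $u$ is nonnegative in $Q_{\rho,\theta}\Subset E_T$ and belongs to $L^r(Q_{\rho,\theta})$, then it is bounded in $Q_{\sigma\rho,\sigma\theta}$ for every $\sigma\in(0,1)$.

Conversely, let $\lambda_{q+1}<0$ and $K=|x-y|^{-N-sp}$. Then there is a nonnegative weak solution that is not locally bounded and lies in $L^r_{\rm loc}$ for every $r$ with $\lambda_r<0$.
\end{theorem}

Hence the boundedness hypothesis in \cite[Theorem 1.3]{SZ} can be dropped, and \cite[Corollary 1.5]{SZ} extends to the endpoint $\lambda_{q+1}=0$.

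The next result is an integral Harnack inequality for every $q>p-1$. Its infimum is pointwise, and the positive tail is on the left.

\begin{theorem}\label{T:int}
Let $u$ be a weak supersolution with $u\ge0$ in $Q_{4\rho,\theta}\Subset E_T$.
\begin{itemize}
\item[(i)] We have
\[
\I_++\sup_{t_0-\theta\le t<t_0}\frac{t_0-t}{\rho^{sp}}\fint_{K_\rho}u^{p-1}(x,t)\,dx\le\gamma\HH .
\]
\item[(ii)] If $u$ is a weak solution and $K=K(x,y)$, then
\[
\frac{\theta}{\rho^{sp}}\sup_{t_0-\theta/2\le t\le t_0}\fint_{K_\rho}u^{p-1}(x,t)\,dx\le\gamma\HH .
\]
\end{itemize}
\end{theorem}

The bound for $\I_+$ is a rescaled form of \cite[Lemma 3.2]{CDS2}; the new content lies in the time slices. For $\lambda_q>0$ the mean can be replaced by the supremum.

\begin{theorem}\label{T:pt}
Let $\lambda_q>0$. There are $\eps\in(0,1)$ and $\gamma>1$ such that every weak solution with $u\ge0$ in $Q_{16\rho,\theta}\Subset E_T$ satisfies
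\[
\inf_{K_\rho}u^q(\cdot,t_0)+\I_-\le\eps\Big(\frac\theta{\rho^{sp}}\Big)^{\frac q\alpha}
\quad\Longrightarrow\quad
\sup_{Q_{\rho,\theta/2}}u\le\gamma\Big(\frac\theta{\rho^{sp}}\Big)^{\frac1\alpha}.
\]
\end{theorem}

\begin{remark}
This contains the usual intrinsic form. Let $u$ be continuous, $u_o=u(x_0,t_0)>0$ and $\theta_o=\rho^{sp}u_o^\alpha$. Put $c_1=(2/\eps)^{\alpha/q}$ and $c_0=\frac\eps4(2\gamma)^{-q}$. Suppose that $u\ge0$ in $K_{16\rho}\times[t_0-c_1\theta_o,t_0+c_0\theta_o]\Subset E_T$, and that $\I_-\le c_0u_o^q$ on this time interval. Then
\[
\frac1C\sup_{K_\rho\times(t_0-c_0\theta_o,t_0]}u\le u_o\le C\inf_{K_\rho\times[t_0,t_0+c_0\theta_o]}u .
\]
The first inequality is Theorem \ref{T:pt} with $\theta=c_1\theta_o$. For the second, take $\theta=(2\gamma)^{-\alpha}\theta_o$ and any top time in $[t_0,t_0+c_0\theta_o]$. The conclusion of the theorem fails at $(x_0,t_0)$, so its hypothesis fails too. This settles the range left open in \cite{SSY}. It also extends the fast diffusion case of \cite[Theorem 1.1]{CDS2} to time-dependent kernels and locally nonnegative solutions.
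\end{remark}

Neither the range in Theorem \ref{T:pt} nor the exponent in Theorem \ref{T:int} can be improved.

\begin{theorem}\label{T:sharp}
Let $\lambda_q\le0$, $r>p-1$ and $K=|x-y|^{-N-sp}$. Let $E$ be a ball centred at $x_0=0$, and let $T>0$. There are bounded weak solutions $u_n\ge0$ in $E_T$, vanishing outside $E$, such that for every $\rho>0$
\[
\sup_{(\R^N\setminus K_\rho)\times(0,T)}u_n\to0,\qquad \inf_{0<t<T}\int_{K_\rho}u_n^r(x,t)\,dx\to\infty .
\]
\end{theorem}

Together, these results classify the Harnack inequalities of elliptic type.

\begin{corollary}\label{C:ell}
For $0<r\le\infty$, consider the following statement. There are $c,\gamma>0$ such that every weak solution $u\ge0$ in $\R^N\times(0,T)$ with $m:=\inf_{K_\rho}u(\cdot,t_0)>0$ and $Q_{16\rho,\,c\rho^{sp}m^\alpha}\Subset E_T$ satisfies
\[
\rho^{-N/r}\|u(\cdot,t_0)\|_{L^r(K_\rho)}\le\gamma\inf_{K_\rho}u(\cdot,t_0).
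\]
If $\lambda_q>0$, the statement holds for all $r$ and all kernels. If $\lambda_q\le0$, it holds for the class of time-independent kernels if and only if $r\le p-1$.
\end{corollary}

One case remains open: we do not know whether Theorem \ref{T:int}(ii) holds for time-dependent kernels when $\lambda_q\le0$. There we only have (i).

Finally, decay rates like those of \cite[Theorem 1.9]{SZ} hold as soon as an infimum vanishes.

\begin{corollary}\label{C:ext}
Let $u\ge0$ in $\R^N\times(0,T)$ be a weak solution, let $K_{16\rho}\Subset E$, and suppose that $\inf_{K_\rho}u(\cdot,T_*)=0$ for some $T_*\in(0,T)$. Then $u(\cdot,T_*)=0$ in $E$. For $0<t<T_*$ and $\kappa=((T_*-t)/\rho^{sp})^{1/\alpha}$ we have $\fint_{K_\rho}u^{p-1}(x,t)\,dx\le\gamma\kappa^{p-1}$. If $\lambda_q>0$, then also $\sup_{K_\rho}u(\cdot,\frac{t+T_*}2)\le\gamma\kappa$.
\end{corollary}

Section \ref{S2} collects the tools, and Section \ref{S3} treats an energy estimate and local boundedness. Theorems \ref{T:int} and \ref{T:pt} are proved in Section \ref{S4}. Section \ref{S5} contains the examples and the proofs of the corollaries.

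\section{Preliminaries}\label{S2}

\subsection{Notation}
We write $z^q=|z|^{q-1}z$, $d\sigma^q=q|\sigma|^{q-1}d\sigma$ and $S(\xi)=\min\{\xi_+,1\}$. The constants $\gamma$ and $b>1$ may change from line to line.

For $k>0$, the function $k^{-1}u(x_0+\rho x,\,t_0-\theta+k^\alpha\rho^{sp}t)$ solves an equation of the same type. Under this change $\theta$ becomes $\theta/(k^\alpha\rho^{sp})$, and $\I_\pm$ and $\HH$ are divided by $k^q$. So we may take $x_0=0$, $\rho=1$ and the time interval $[0,\theta]$, and we may still normalize either $\theta$ or $\I_+$. Then $\I_\pm=\int_0^\theta f_\pm\,dt$, where
\[
f_\pm(t)=\int_{\R^N}u_\pm^{p-1}(y,t)(1+|y|)^{-N-sp}\,dy .
\]

Let $1\le R<R'\le2$ and $d=R'-R$. A \emph{cutoff for $(R,R')$} is a function $0\le\eta\le1$ that equals $1$ on $K_R$, vanishes outside $K_{(R+R')/2}$, and has $|\nabla\eta|\le\gamma/d$. We use the following bounds without further comment:
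\begin{itemize}
\item $\int_{\R^N}|\delta\eta|^pK\,dy\le\gamma d^{-p}$;
\item $K\le\gamma(d(1+|y|))^{-N-sp}$ if $x\in\operatorname{supp}\eta$ and $y\notin K_{R'}$;
\item $K\ge\gamma^{-1}(1+|y|)^{-N-sp}$ if $x\in K_2$, and $K\le\gamma(1+|y|)^{-N-sp}$ if also $y\notin K_4$.
\end{itemize}
We put $R_j=1+2^{-j}$, $K^j=K_{R_j}$ and $[v]_R^p=\iint_{K_R\times K_R}|\delta v|^p|x-y|^{-N-sp}dx\,dy$.

\subsection{Technical lemmas}
Call $\chi\in(1,\infty)$ \emph{admissible} if $\chi(N-sp)\le N$. For such $\chi$ and $1\le R\le2$, the fractional Sobolev inequality \cite{DPV} gives
\begin{equation}\label{sob}
\Big(\int_{K_R}|v|^{p\chi}dx\Big)^{1/\chi}\le\gamma(\chi)\Big([v]_R^p+\int_{K_R}|v|^pdx\Big).
\end{equation}
By Young's inequality,
\begin{equation}\label{young}
A^p-B^p\le\eps B^p+\gamma\eps^{1-p}(A-B)_+^p\qquad(A,B\ge0,\ 0<\eps\le1).
\end{equation}
The next lemma is standard; see \cite[Lemmas 2.5 and 2.6]{SZ}.

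\begin{lemma}\label{L:it}
{\rm(a)} If $Y_j\ge0$, $Y_{j+1}\le Cb^jY_j^{1+\nu}$ with $\nu>0$, and $Y_0\le C^{-1/\nu}b^{-1/\nu^2}$, then $Y_j\to0$.

{\rm(b)} If $F\ge0$ is bounded and $F(R)\le\frac12F(R')+A(R'-R)^{-\kappa}$ for $1\le R<R'\le2$, then $F(1)\le\gamma(\kappa)A$.
\end{lemma}

We also use \cite[Theorem 1.7]{SZ}, with $\rho=1/2$ and $\theta=1$.

\begin{lemma}\label{L:SZ}
Let $\lambda_q>0$, and let $u$ be a weak solution with $u\ge0$ in $K_2\times[0,1]\Subset E_T$. Then
\[
\sup_{K_{1/4}\times(1/2,1]}u\le\gamma\Big(1+\inf_{0<t<1}\int_{K_1}u^q\,dx+\int_0^1(f_++f_-)\,dt\Big)^{sp/\lambda_q}.
\]
\end{lemma}

\subsection{Time mollification}
We need a chain rule in the spirit of \cite{AL}. Let $D\Subset E$ be a cube, and let $\eta\ge0$ be Lipschitz with compact support in $D$. Let $\zeta\in W^{s,p}(D)\cap L^{q+1}(D)$, and let $\ell$ be absolutely continuous on $[t_1,t_2]\subset(0,T)$. Let $g(z,\zeta,\ell)\ge0$ be continuous and piecewise $C^1$, with
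\[
|\partial_zg|+|\partial_\zeta g|\le C,\qquad g+|\partial_\ell g|\le C(1+|z|).
\]
Put $G(z,\zeta,\ell)=\int_0^zg(\sigma,\zeta,\ell)\,d\sigma^q$, and assume that $\partial_\ell G$ is continuous.

\begin{lemma}\label{L:chain}
If $u$ is a weak subsolution and $g$ is nondecreasing in $z$, then, with $g$ and $G$ evaluated at $(u,\zeta(x),\ell(t))$,
\[
\int_DG\eta\,dx\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int_D\ell'\,\partial_\ell G\,\eta\,dx\,dt+\int_{t_1}^{t_2}\E(u,g\eta)\,dt\le0 .
\]
The reverse inequality holds if $u$ is a weak supersolution and $g$ is nonincreasing in $z$. For solutions of the Cauchy--Dirichlet problem with zero exterior values, one may take $D=E$ and $\eta=1$, provided that $g$ vanishes at $z=0$.
\end{lemma}

\begin{proof}
By approximation, we may take $g$ and $\ell$ smooth. Let $u_h(t)=h^{-1}\int_t^{t_2}e^{(t-\tau)/h}u(\tau)\,d\tau$, so that $\partial_tu_h=(u_h-u)/h$. Test with $\varphi_h=g(u_h,\zeta,\ell)\eta\psi$, where $0\le\psi\in C_c^1(t_1,t_2)$. Along $z=u_h$ we have $z^q\partial_tg=\partial_t(z^qg-G)+\ell'\partial_\ell G$. Therefore
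\[
-\iint u^q\partial_t\varphi_h=-\iint(\psi'G+\psi\ell'\partial_\ell G)\big|_{z=u_h}\eta+\iint(u_h^q-u^q)\partial_t\varphi_h .
\]
In the last integral, the term containing $\partial_tu_h$ has the sign of $\partial_zg$ and can be discarded. The other terms there tend to zero as $h\to0$. The functions $\varphi_h$ are bounded in $L^p(W^{s,p})$ and converge in $L^\infty(L^1)$, so the nonlocal term converges. Finally let $\psi\to\one_{(t_1,t_2)}$.
\end{proof}

\section{Energy estimate and local boundedness}\label{S3}

\subsection{Energy estimate}
The point of the next lemma is that its error term does not depend on the truncation level.

\begin{lemma}\label{L:en}
Let $u$ be a weak supersolution with $u\ge0$ in $K_4\times[t_1,t_2]\Subset E_T$. Let $0<r<q$, let $\chi$ be admissible, and put $u_k=\min\{u+1,k\}$ with $1\le k\le\infty$. For $1\le R<R'\le2$,
\begin{multline*}
\sup_{t_1\le t\le t_2}\int_{K_R}u_k^r\,dx+\int_{t_1}^{t_2}\Big(\int_{K_R}u_k^{\chi(r-\alpha)}dx\Big)^{1/\chi}dt\\
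\le\gamma\int_{K_{R'}}u_k^r(x,t_2)\,dx+\frac\gamma{(R'-R)^p}\int_{t_1}^{t_2}(1+f_++f_-)\,dt,
\end{multline*}
where $\gamma$ depends only on the data, $r$ and $\chi$.
\end{lemma}

\begin{proof}
Let $\eta$ be a cutoff for $(R,R')$. Write $\bar z=z_++1$, and use Lemma \ref{L:chain} with the cutoff $\eta^p$ and
\[
g(z)=\bar z^{\,r-q}\min\{1,(k/\bar z)^q\}\le1 .
\]
Then $\gamma^{-1}u_k^r-\gamma\le G(u)\le\gamma u_k^r$.

Suppose that $u(x)>u(y)\ge0$. Since $\bar z^{\,q-r}g$ is nonincreasing, $|\delta g|\ge(q-r)g(u(x))\,\delta u/\bar u(x)$. Apply \eqref{young} with $\eps=\min\{1,q-r\}\,\delta u/(2\bar u(x))$. This gives
\[
J(\delta u)\,\delta(g\eta^p)\le-\tfrac12|\delta u|^{p-1}|\delta g|\,\eta^p(y)+\gamma\,\bar u^{p-1}(x)\,(\delta\eta)_+^p .
\]
If $u(x)>u(y)$ and $u(y)<0$, then $y\notin K_4$, and the left-hand side is at most $\gamma(u_+^{p-1}(x)+u_-^{p-1}(y))\eta^p(x)$. Hence
\[
\E(u,g\eta^p)\le-\frac14\iint_{K_R\times K_R}|\delta u|^{p-1}|\delta g|K\,dx\,dy+\gamma\,\frac{1+f_++f_-}{(R'-R)^p}.
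\]
This bounds the first term in the lemma. The second term is trivially bounded if $r\le\alpha$. If $r>\alpha$, H\"older's inequality gives
\[
|\delta u|^{p-1}|\delta g|\ge\Big|\int_{u(y)}^{u(x)}|g'|^{1/p}dz\Big|^p\ge\gamma^{-1}\big|\delta\big(u_k^{(r-\alpha)/p}\big)\big|^p .
\]
Now apply \eqref{sob}, noting that $\int_{K_R}u_k^{r-\alpha}dx\le\gamma(1+f_+)$ because $r-\alpha<p-1$.
\end{proof}

\subsection{Local boundedness}
Absorbing the tail into a moving level goes back to \cite{KW}, and is also done in \cite{SZ}. At the limiting exponent, smallness comes from the absolute continuity of the integral, as in \cite{YL}.

\begin{proof}[Proof of the first part of Theorem \ref{T:bdd}]
We may replace $r$ by $\max\{r,q+1\}$. The condition $\lambda_r\ge0$ then says that $\chi=r/(r-\alpha)$ is admissible. By scaling and covering, it suffices to assume that $0\le u\in L^r(K_4\times(0,1))$ and to bound $u$ in $K_1\times(\frac12,1)$.

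Let $\ell(t)=C_0\int_0^tf_+$, with $C_0$ fixed below. Let $k\ge1$ satisfy $k^q\ge\ell(1)$. Put
\begin{gather*}
\xi=u^q-\ell(t),\qquad c_j=(2-2^{-j})k^q,\qquad \tau_j=\tfrac12(1-2^{-j}),\\
A_j=\{\xi>c_j\}\cap\big(K^j\times(\tau_j,1)\big),\qquad X_j=\iint_{A_j}u^r\,dx\,dt .
\end{gather*}
Let $\eta$ be a cutoff for $(R_{j+1},R_j)$. For large $M$, use Lemma \ref{L:chain} with the cutoff $\eta^p$ and
\[
g=S\Big(\frac{\xi-c_j}{c_{j+1}-c_j}\Big)\,\xi_+^{1/q}\min\{\xi_+,M\}^{(r-q-1)/q},\qquad \xi=z^q-\ell .
\]
Then $\partial_\ell G=-g$, and $g/z$ is nondecreasing in $z>0$. Moreover $g$, $G$ and $z^{p-1}g$ are at most $z^r\one_{\{\xi>c_j\}}$.

Let $x,y\in K^j$ with $u(x)>u(y)$. Then $\delta g\ge g(u(x))\,\delta u/u(x)$, and \eqref{young} with $\eps=\delta u/(2u(x))$ gives
\[
J(\delta u)\,\delta(g\eta^p)\ge\tfrac12|\delta u|^{p-1}|\delta g|\,\eta^p(x)-\gamma(u^{p-1}g)(x)|\delta\eta|^p .
\]
For $y\notin K^j$ we use $J(\delta u)(g\eta^p)(x)\ge-u_+^{p-1}(y)(g\eta^p)(x)$. The points $y\notin K_4$ cost at most $\gamma f_+\int g\eta^pdx$. This is absorbed by $\ell'\int g\eta^pdx$ if $C_0$ is large. The points $y\in K_4\setminus K^j$ cost at most $Cb^j\int g\eta^pdx$. Here and below, $C$ may depend on $r$ and on the finite number $\sup_t\int_{K_4}u^{p-1}dx$, but not on $j$, $k$ or $M$.

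Put $F(z)=\int_0^z(\partial_zg)^{1/p}d\sigma$. Then $|\delta F|^p\le|\delta u|^{p-1}|\delta g|$ and $F^p\le z^{p-1}g$. Average the initial time over $(\tau_j,\tau_{j+1})$ and use \eqref{sob} to obtain
\[
\sup_{\tau_{j+1}<t<1}\int_{K^{j+1}}G\,dx+\int_{\tau_{j+1}}^1\Big(\int_{K^{j+1}}F^{p\chi}dx\Big)^{1/\chi}dt\le Cb^jX_j .
\]
For $c_{j+1}<\xi<M$ we have $g=\xi^{(r-q)/q}$ and $z^q/2\le\xi\le z^q$. So on $A_{j+2}$, in the limit $M\to\infty$, we have $u^r\le Cb^jG$ and $u^{r-\alpha}\le Cb^jF^p$. Thus $Z(t)=\int u^r\one_{A_{j+2}}dx$ satisfies $\sup Z+\int Z^{1-\alpha/r}dt\le Cb^jX_j$, and therefore
\[
X_{j+2}\le Cb^jX_j^{1+\alpha/r}.
\]
Now $X_0\le\iint_{K_2\times(0,1)}u^r\one_{\{u>k\}}$, which tends to $0$ as $k\to\infty$. For large $k$, Lemma \ref{L:it}(a) gives $X_{2j}\to0$. Hence $u^q\le3k^q$ in $K_1\times(\frac12,1)$.
\end{proof}

\section{Integral and pointwise Harnack inequalities}\label{S4}

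\subsection{Control of the positive tail}
The following lemma and its method are those of \cite[Lemma 3.2]{CDS2}, where the approach is credited to N.~Liao. We include the proof for completeness.

\begin{lemma}\label{L:tail}
Under the hypotheses of Theorem \ref{T:int}, $\I_+\le\gamma\HH$.
\end{lemma}

\begin{proof}
We may assume $\I_+>0$. With constants $c_1,C_1$ fixed below, scale so that $\rho=1$ and $c_1\I_+=1$. Put
\[
\ell(t)=\int_0^t(c_1f_+-C_1f_-)\,d\tau,\qquad\ell_j=\ell-\tfrac14(1-2^{-j}),\qquad k=(\ell_j)_+^{1/q}\le1 .
\]
Let $w=(k-u)_+$, $v=(u-k)_+$ and $\varphi=w\eta^p$, where $\eta$ is a cutoff for $(R_{j+1},R_j)$. Let $a_j(t)=|K^j\cap\{u^q<\ell_j(t)\}|$ and $\mathbf h=\int_u^\infty(k-\sigma)_+d\sigma^q$. Lemma \ref{L:chain} with $g=(k-z)_+$ gives
\[
\int\mathbf h\,\eta^pdx\Big|_{t}\le\int_0^t\Big(\ell'\int\vartheta\varphi\,dx+\E(u,\varphi)\Big)d\tau,\qquad\vartheta=\frac{k^q-u^q}{qk^{q-1}(k-u)} .
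\]
On $\{\varphi>0\}$, the factor $\vartheta$ lies between $1$ and $1/q$. If $k$ is not absolutely continuous, we first approximate $\ell$ in $W^{1,1}$ by piecewise affine functions.

For $x,y\in K^j$ with $u(x)<u(y)$, inequality \eqref{young} gives
\[
J(\delta u)\,\delta\varphi\le-\tfrac12|\delta w|^p\eta^p(x)-\tfrac12v^{p-1}(y)\varphi(x)+\gamma w^p(x)|\delta\eta|^p .
\]
For $y\notin K^j$ we have $J(\delta u)\varphi(x)\le(\gamma+\gamma u_-^{p-1}(y)-v^{p-1}(y))\varphi(x)$. Since $v^{p-1}\ge2^{1-p}u_+^{p-1}-1$ and $u_-=0$ in $K_4$,
\[
\E(u,\varphi)\le-\gamma^{-1}[w]^p_{R_{j+1}}+\gamma b^ja_j-(c_0f_+-C_0f_-)\int\varphi\,dx ,
\]
where $c_0,C_0>0$ depend only on the data. Choose $c_1=c_0\min\{1,q\}$ and $C_1=C_0\max\{1,q\}$. Then the last term absorbs the term containing $\ell'$.

Where $u^q<\ell_{j+1}$, both $w$ and $\mathbf h$ are at least $b^{-j}/\gamma$. Put $Y_j=\int_0^\theta a_j\,dt$ and fix an admissible $\chi$. By \eqref{sob},
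\[
\sup_ta_{j+1}+\int_0^\theta a_{j+1}^{1/\chi}dt\le\gamma b^jY_j,\qquad\text{so}\qquad Y_{j+1}\le\gamma b^jY_j^{2-1/\chi}.
\]
Also $Y_0\le2^N\theta$. Hence either $\theta\ge1/\gamma$, or $Y_j\to0$. In the second case $u^q\ge\ell-\frac14$ in $K_1\times(0,\theta)$, so by time continuity $\inf_{K_1}u^q(\cdot,\theta)\ge\frac34-C_1\I_-$. In both cases $\HH\ge1/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:int}(i)]
Since $\HH$ increases with $\theta$, it suffices to treat $t=t_0-\theta$. Scale so that $\rho=\theta=1$; then $\HH\ge1$. Use Lemma \ref{L:en} with $r=p-1$, $k=\infty$ and $t_1=0$, and average over $t_2\in(0,1)$. With Lemma \ref{L:tail}, this gives
\[
\int_{K_1}u^{p-1}(x,0)\,dx\le\gamma(1+\I_++\I_-)\le\gamma\HH .\qedhere
\]
\end{proof}

\subsection{Removing the time gap}
For global solutions of homogeneous equations, the B\'enilan--Crandall estimate bounds $u(x,t)$ by a multiple of $u(x,\tau)$ for $t/2<\tau<t$. We prove a local substitute by doubling the time variable, a device of Kruzhkov that was used for equations of this kind in \cite{O}. We compare a convex function of $u(t)$ with a concave function of $u(\tau)$. The resulting extra dissipation pays for the cutoff.

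\begin{lemma}\label{L:BC}
Let $K=K(x,y)$, and let $u$ be a weak solution with $u\ge0$ in $K_4\times[0,1]\Subset E_T$. Then, for $0<t\le1$,
\[
\int_{t/2}^t\int_{K_1}u^q(x,t)\,\one_{\{u(x,t)>\gamma u(x,\tau)\}}\,dx\,d\tau\le\gamma(1+\I_++\I_-).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: two entropies.}
Fix $\eps>0$ with $\nu:=(1+\eps)(p-1)<q$. Define $\Psi$ and $\Phi$ on $[0,\infty)$ by $\Psi(0)=\Phi(0)=0$ and
\[
\Psi'(z)=2-(1+z)^{-\eps},\qquad\Phi'(z)=1+(1+z)^{-\eps}.
\]
Then $\Psi$ is convex, $\Phi$ is concave, and both derivatives lie in $[1,2]$. Write $u=u(x,t)$ and $v=u(x,\tau)$. For $L\ge2$, put $U=\Psi(u)$, $W=L\Phi(v)$ and
\begin{align*}
e_1&=\int_0^u\Psi'(\sigma)^{p-1}S(\Psi(\sigma)-W)\,d\sigma^q,\\
e_2&=\int_v^\infty(L\Phi'(\sigma))^{p-1}S(U-L\Phi(\sigma))\,d\sigma^q .
\end{align*}
Both vanish when $U\le W$, in particular when $t=\tau$. In $e_1$, substitute $\xi=\Psi(\sigma)$ and keep only $\xi>(U+W)/2$. In $e_2$, substitute $\xi=L\Phi(\sigma)$. With $\gamma$ independent of $L$, we find
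\begin{equation}\label{e12}
e_1\ge\gamma^{-1}S(U-W)(U^q-W^q),\qquad e_2\le\gamma L^{-\alpha}S(U-W)(U^q-W^q).
\end{equation}
Fix $L_0\ge2$ so that $2e_2\le e_1$ for all $L\ge L_0$. From now on $L\in[L_0,2L_0]$.

\emph{Step 2: integration over a triangle.}
Let $\eta$ be a cutoff for $(R,R')$, and put $d=R'-R$. Let $E_i(t,\tau)=\int e_i\eta^pdx$, $P=S(U-W)$ and
\[
\varphi_1=\Psi'(u)^{p-1}P\eta^p,\qquad\varphi_2=(L\Phi'(v))^{p-1}P\eta^p .
\]
Here $\varphi_1$ is nondecreasing in $u$, and $\varphi_2$ is nonincreasing in $v$. Apply Lemma \ref{L:chain} in $t$ with $\zeta=v$, and in $\tau$ with $\zeta=u$. In integrated form, we get
\[
\partial_tE_1+\E(u,\varphi_1)\le0\ \text{ for a.e. }\tau,\qquad\partial_\tau E_2-\E(v,\varphi_2)\le0\ \text{ for a.e. }t .
\]
Fix $t_*\in(0,1]$, and integrate both inequalities over $\Delta=\{t/2<\tau<t<t_*\}$. The side $\tau=t$ contributes nothing. The side $t=2\tau$ contributes
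\[
\int_0^{t_*/2}(E_1-2E_2)(2\tau,\tau)\,d\tau\ge0 .
\]
Therefore
\begin{equation}\label{tri}
\int_{t_*/2}^{t_*}E_1(t_*,\tau)\,d\tau\le-\iint_\Delta\big(\E(u,\varphi_1)-\E(v,\varphi_2)\big)\,dt\,d\tau .
\end{equation}

\emph{Step 3: the nonlocal terms.}
Both forms in \eqref{tri} have the same kernel. This is the only place where time independence is used. For $x,y\in K_{R'}$, we bound from below
\[
D=J(\delta u)\,\delta\varphi_1-J(\delta v)\,\delta\varphi_2 .
\]
Put $\xi=P\eta^p$, and let a star denote the minimum of the values at $x$ and $y$. If $u(x)>u(y)$, convexity gives $\Psi'(u(y))\delta u\le\delta U\le\Psi'(u(x))\delta u$. So both brackets are nonnegative in the identity
\begin{multline*}
J(\delta u)\,\delta\varphi_1=J(\delta U)\,\delta\xi+\xi(x)\big[J(\Psi'(u(x))\delta u)-J(\delta U)\big]\\
+\xi(y)\big[J(\delta U)-J(\Psi'(u(y))\delta u)\big].
\end{multline*}
The sum of the brackets is $|\delta u|^{p-1}|\delta(\Psi'(u)^{p-1})|$. In the corresponding identity for $v$, both brackets are nonpositive by concavity. Let $\Sigma=1+\max\{u(x),u(y),v(x),v(y)\}$ and $\Gamma=|\delta u|+|\delta v|$. Since $|\Psi''|=|\Phi''|=\eps(1+z)^{-1-\eps}$, we obtain
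\[
D\ge\big(J(\delta U)-J(\delta W)\big)\delta\xi+\gamma^{-1}P_*\eta_*^p\,\Gamma^p\,\Sigma^{-1-\eps}.
\]
Now $\delta\xi-P_*\delta(\eta^p)$ is a nonnegative multiple of $\delta P$. Also $(J(\delta U)-J(\delta W))\,\delta P\ge0$, because $S$ is nondecreasing. The first term is therefore at least
\[
-\gamma P_*\Gamma^{p-1}\big(\eta_*^{p-1}|\delta\eta|+|\delta\eta|^p\big).
\]
Young's inequality and $\Gamma\le2\Sigma$ now give $D\ge-\gamma P_*\Sigma^\nu|\delta\eta|^p$. If $P_*>0$, then $U>W$, and hence $v\le u$, at both points. So
\[
D\ge-\gamma\big(\omega(x)+\omega(y)\big)|\delta\eta|^p,\qquad\omega=(1+u)^\nu\one_{\{U>W\}} .
\]
For pairs with one point outside $K_{R'}$, we use only $0\le\varphi_i\le\gamma\eta^p$. With $f=f_++f_-$, this yields
\begin{equation}\label{low}
\E(u,\varphi_1)-\E(v,\varphi_2)\ge-\frac\gamma{d^{N+p}}\Big(\int_{K_{R'}}\omega\,dx+f(t)+f(\tau)\Big).
\end{equation}

\emph{Step 4: absorption.}
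For $1\le R\le2$, define the bounded function
\[
F(R)=\sup_{0<t\le1}\int_{t/2}^t\int_{K_R}u^q\,\one_{\{\Psi(u)>(3-R)L_0\Phi(v)\}}\,dx\,d\tau .
\]
Given $R<R'$, take $L=(3-R')L_0$. On the set that appears in $F(R)$, we have $W\le(1-d/2)U$. By \eqref{e12}, $u^q\le1+\gamma d^{-2}e_1$ on that set. On the other hand, $\{U>W\}$ is the set that appears in $F(R')$. Since $\nu<q$, we can combine \eqref{tri} and \eqref{low} with Young's inequality to get
\[
F(R)\le\tfrac12F(R')+\gamma d^{-\kappa}(1+\I_++\I_-),
\]
where $\kappa$ depends only on the data. Lemma \ref{L:it}(b) bounds $F(1)$. Finally, $u>4L_0v$ implies $\Psi(u)>2L_0\Phi(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:int}(ii)]
Scale so that $\rho=\theta=1$, and let $\frac12\le t\le1$. For $x\in K_1$ and $t/2<\tau<t$,
\[
u^{p-1}(x,t)\le\gamma^{p-1}u^{p-1}(x,\tau)+1+u^q(x,t)\one_{\{u(x,t)>\gamma u(x,\tau)\}} .
\]
Integrate in $x$ and $\tau$, and apply Lemmas \ref{L:BC} and \ref{L:tail}.
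\end{proof}

\subsection{The pointwise inequality}
The condition $\lambda_q>0$ means that some admissible $\chi$ satisfies $\chi(p-1)>q$. Fix such a $\chi$. The next lemma bounds the mass in terms of the pointwise infimum.

\begin{lemma}\label{L:mass}
Let $\lambda_q>0$. There is $\eps_0\in(0,1)$ with the following property. Let $u$ be a weak supersolution with $u\ge0$ in $K_4\times[0,1]\Subset E_T$ and $\inf_{K_1}u^q(\cdot,1)+\I_-\le\eps_0$. Then
\[
\int_0^{1/2}\Big(\int_{K_1}u^q\,dx\Big)^{1/\chi}dt\le\gamma .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:tail}, $\int_0^1(1+f_++f_-)\,dt\le\gamma$. Since $\chi(q-\alpha)>q$, we can fix $r<q$ with $r':=\chi(r-\alpha)>q$. Then fix $\mu>0$ with $q(1+\mu)+(1+\chi)\mu\le r'$. For a large $k$, put $k_j=k^{(1+\mu)^j}$, so that
\begin{equation}\label{kj}
k_{j+1}^q\,k_j^{-r'}\le k_j^{-(1+\chi)\mu}.
\end{equation}
We construct times $\tau_0\in(\frac34,1)$ and $\tau_{j+1}\in(\tau_j-2^{-j-3},\tau_j)$, all larger than $\frac12$, such that
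\begin{equation}\label{ind}
\int_{K^j}u_{k_j}^r(x,\tau_j)\,dx\le k_j^\mu .
\end{equation}

Suppose that \eqref{ind} holds for some $j$, and put $Z_j(t)=\int_{K^{j+1}}u_{k_j}^{r'}dx$. Lemma \ref{L:en} on $[0,\tau_j]$ gives
\begin{equation}\label{Zj}
\sup_{0\le t\le\tau_j}\int_{K^{j+1}}u_{k_j}^r\,dx+\int_0^{\tau_j}Z_j^{1/\chi}dt\le\gamma2^{jp}k_j^\mu .
\end{equation}
So we can choose $\tau_{j+1}$ with $Z_j(\tau_{j+1})\le\gamma b^jk_j^{\chi\mu}$. We have
\[
u_{k_{j+1}}^r\le u_{k_j}^r+k_{j+1}^qk_j^{-r'}u_{k_j}^{r'} .
\]
Hence \eqref{kj} and \eqref{Zj} give $\int_{K^{j+1}}u_{k_{j+1}}^r(x,\tau_{j+1})\,dx\le\gamma b^jk_j^\mu$. This is at most $k_{j+1}^\mu$ if $\gamma b^j\le k^{\mu^2(1+\mu)^j}$. Fix $k$ so large that this holds for all $j$ and that $k^\mu\ge2^{r+N+1}$.

To start the induction, let $\eps_0=\sigma^{q/\alpha}$ with $0<\sigma<\frac14$. Lemma \ref{L:tail} on $[1-\sigma,1]$ gives $\int_{1-\sigma}^1f_+\,dt\le\gamma\sigma^{q/\alpha}$. So $f_+(\tau_0)\le\gamma\sigma^{(p-1)/\alpha}$ for some $\tau_0\in(1-\sigma,1)$. At this time
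\[
\int_{K_2}u_k^r\,dx\le2^{r+N}+k^r|K_2\cap\{u>1\}|\le2^{r+N}+\gamma k^r\sigma^{(p-1)/\alpha}\le k^\mu ,
\]
once $\sigma$ is small. This fixes $\eps_0$ and proves \eqref{ind} for all $j$.

Splitting according to $k_j\le u+1<k_{j+1}$, we have
\[
\int_{K_1}u^qdx\le k^q+\sum_jk_{j+1}^qk_j^{-r'}Z_j(t).
\]
Raise this to the power $1/\chi$, use subadditivity, and integrate over $(0,\frac12)$. By \eqref{kj} and \eqref{Zj}, the result is at most $k^{q/\chi}+\gamma\sum_j2^{jp}k_j^{-\mu/\chi}\le\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pt}]
Scale so that $K_{4\rho}$ becomes $K_1$ and $\theta=1$. With $\eps=4^{-spq/\alpha}\eps_0$, the hypothesis of Lemma \ref{L:mass} holds. So $\inf_t\int_{K_1}u^qdx\le\gamma$. Lemma \ref{L:tail} gives $\int_0^1(f_++f_-)\,dt\le\gamma$. By Lemma \ref{L:SZ}, $u\le\gamma$ in $K_{1/4}\times(\frac12,1]$, which is the assertion.
\end{proof}

\section{Optimality and decay rates}\label{S5}

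In the examples, $K=|x-y|^{-N-sp}$ and $\lambda_q\le0$. In particular $sp<N$. Put $a=sp/\alpha$. Then $aq=a(p-1)+sp$, and $\lambda_q\le0$ reads $a(p-1)\le N-sp$. The examples are related to the fact that point masses do not diffuse in very fast diffusion \cite{BF}. The radial reduction below is of the kind used in \cite{BMS}.

Let $V(x)=\exp(-\int_0^{\sigma}\beta)$, where $\sigma=\log|x|$ and $\beta$ is a positive Lipschitz function with $(p-1)\sup\beta<N$. Put
\[
\Theta(h)=e^{Nh}\int_{\mathbb S^{N-1}}|e_1-e^h\omega|^{-N-sp}d\omega,\qquad\beta_\pm=\frac1h\int_0^h\beta(\sigma\pm\tau)\,d\tau .
\]
Then $\Theta(-h)=e^{-(N-sp)h}\Theta(h)$. Moreover $\Theta(h)\le Ch^{-1-sp}$ for $0<h\le1$, and $\Theta(h)\le Ce^{-sph}$ for $h\ge1$. Write $|y|=e^{\pm h}|x|$ and pair the two signs. For $\eps>0$ we get
\begin{equation}\label{rad}
\int_{|\log(|y|/|x|)|>\eps}J(\delta V)K\,dy=\frac{V^{p-1}(x)}{|x|^{sp}}\int_\eps^\infty I(h)\Theta(h)\,dh,
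\end{equation}
where
\[
I(h)=(1-e^{-\beta_+h})^{p-1}-(1-e^{-\beta_-h})^{p-1}e^{((p-1)\beta_--N+sp)h}.
\]
The truncation in \eqref{rad} is symmetric in $x$ and $y$. Let $\varphi\in W^{s,p}(\R^N)$ be bounded, with compact support in $\R^N\setminus\{0\}$. Then $\E(V,\varphi)$ converges absolutely, and it is the limit as $\eps\to0$ of the integral of \eqref{rad} against $\varphi$.

\begin{proof}[Proof of the second part of Theorem \ref{T:bdd}]
We use the very singular solution, known for $q=1$ from \cite{V}. The condition $\lambda_{q+1}<0$ is equivalent both to $a(q+1)<N$ and to $(a+s)p<N$. So $V=|x|^{-a}$ lies in $L^{q+1}_{\rm loc}\cap W^{s,p}_{\rm loc}$. For $\beta\equiv a$ we have
\[
I(h)=(1-e^{-ah})^{p-1}\big(1-e^{((p-1)a-N+sp)h}\big)>0 .
\]
Hence $\E(V,\varphi)=c\int V^q\varphi\,dx$ with $0<c<\infty$. The restriction on the support of $\varphi$ can be removed by density, since $sp<N$. Thus $u=(\alpha c(T-t)/q)^{1/\alpha}|x|^{-a}$ is a weak solution. It is unbounded near $0$, and it lies in $L^r_{\rm loc}$ exactly when $ar<N$, that is, when $\lambda_r<0$.
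\end{proof}

\begin{lemma}\label{L:bar}
Let $a<\beta_0<N/(p-1)$, and define $\sigma_0>0$ by $\beta_0=a+1/(\alpha\sigma_0)$. Put
\[
V(x)=\begin{cases}|x|^{-\beta_0},&|x|\le1,\\ |x|^{-a}(1+\sigma_0^{-1}\log|x|)^{-1/\alpha},&|x|\ge1.\end{cases}
\]
There is $C_*>0$ such that $\E(V,\varphi)\ge-C_*\int V^q\varphi\,dx$ for all $\varphi\ge0$ as above. The same holds, with the same $C_*$, for $V_n(x)=n^aV(nx)$.
\end{lemma}

\begin{proof}
Here $\beta(\sigma)=a+1/(\alpha(\sigma_0+\sigma_+))$, so $a\le\beta_+\le\beta_-\le\beta_0$. With constants depending also on $\beta_0$,
\[
\beta_--a\le\frac{C(1+h)}{1+\sigma_+}\quad(h>0),\qquad\beta_--\beta_+\le\frac{Ch}{1+\sigma_+}\quad(h\le1).
\]
Put $\mu=((p-1)\beta_--N+sp)_+$. Then $\mu\le(p-1)(\beta_--a)$, because $\lambda_q\le0$. Also $\mu\le\mu_0:=((p-1)\beta_0-N+sp)_+<sp$. We have
\[
I(h)\ge\big[(1-e^{-\beta_+h})^{p-1}-(1-e^{-\beta_-h})^{p-1}\big]-(1-e^{-\beta_-h})^{p-1}\mu he^{\mu_0h}.
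\]
On $[a,\beta_0]$, the derivative of $(1-e^{-\beta h})^{p-1}$ with respect to $\beta$ is at most $C\min\{h^{p-1},1\}$. Hence $(1+\sigma_+)I(h)$ is at least $-Ch^p$ for $h\le1$, and at least $-Ch^2e^{\mu_0h}$ for $h\ge1$. Both bounds are integrable against $\Theta$. So \eqref{rad} is at least
\[
-\frac{C\,V^{p-1}}{|x|^{sp}(1+\sigma_+)},
\]
uniformly in $\eps$. Finally, $|x|^{sp}V^\alpha\ge(1+\sigma_+/\sigma_0)^{-1}$ by the definition of $V$. This proves the claim for $V$. The claim for $V_n$ follows by scaling, since $aq=a(p-1)+sp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Since $r>p-1$, we can choose $\beta_0$ with $\max\{a,N/r\}<\beta_0<N/(p-1)$. Put
\[
w_n=A(1+t)^{1/\alpha}V_n,\qquad A^\alpha=\alpha C_*/q .
\]
By Lemma \ref{L:bar}, $\int\partial_tw_n^q\,\varphi\,dx+\E(w_n,\varphi)\ge0$ for all $\varphi\ge0$ as above. For $|x|\ge1/n$ we have $V_n=|x|^{-a}(1+\sigma_0^{-1}\log(n|x|))^{-1/\alpha}$. So $w_n\to0$ uniformly in $(\R^N\setminus K_\rho)\times(0,T)$.

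Fix $n$. For small $\varrho<1/(n\sqrt N)$, put $M=An^{a-\beta_0}(\sqrt N\varrho)^{-\beta_0}$. Take a Lipschitz function $0\le u_0\le M$ that equals $M$ on $K_\varrho$ and vanishes outside $K_{2\varrho}$. Then $u_0\le w_n(\cdot,0)$.

By \cite[Theorem 1.1]{KMNY}, for every $u_0\in W_0^{s,p}(E)\cap L^{q+1}(E)$ the Cauchy--Dirichlet problem with zero exterior values has a weak solution $u\in L^\infty(0,T;W_0^{s,p}(E)\cap L^{q+1}(E))$ with $\partial_t(|u|^{(q-1)/2}u)\in L^2(E_T)$. In particular $u\in C([0,T];L^{q+1}(E))$. Lemma \ref{L:chain} with $g=z_-$ and with $g=(z-M)_+$ gives $0\le u\le M$.

\emph{Upper bound.} Use Lemma \ref{L:chain} with $g=S((z-\ell\zeta)/\eps)$, where $\ell=A(1+t)^{1/\alpha}$ and $\zeta=\min\{V_n,2M/A\}$. The test function is $\varphi=S((u-w_n)/\eps)$, which vanishes near the origin and outside $E$. Since $w_n$ is bounded away from zero in $E$,
\[
-\ell'\partial_\ell G=\partial_tw_n^q\,\varphi+O(\eps).
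\]
Subtract the inequality for $w_n$. As $G=0$ at time $0$, we obtain
\[
\int_EG\,dx\Big|_t+\int_0^t\big(\E(u,\varphi)-\E(w_n,\varphi)\big)\,d\tau\le O(\eps).
\]
The second integral is nonnegative, because $J$ and $S$ are nondecreasing. As $\eps\to0$, $G\to(u^q-w_n^q)_+$. Hence $u\le w_n$.

\emph{Lower bound.} For $B\ge1$, put $k=M/B$ and $\tilde u(x,t)=k^{-1}u(\varrho x,k^\alpha\varrho^{sp}t)$. Then $0\le\tilde u\le B$, and $\tilde u(\cdot,0)=B$ on $K_1$. Lemma \ref{L:en}, with exponent $p-1$, no truncation and $t_1\downarrow0$, gives
\[
B^{p-1}\le\gamma\int_{K_2}\tilde u^{p-1}(x,t)\,dx+\gamma+\gamma tB^{p-1}.
\]
Fix $B$ large in terms of the data. Then $\int_{K_2}\tilde u^{p-1}(x,t)\,dx\ge1$ for $t\le1/(2\gamma)$.

Let $\varrho\to0$ with $n$ fixed. Since $\beta_0>a$, we have $k^\alpha\varrho^{sp}=C\varrho^{-\alpha(\beta_0-a)}\to\infty$. So for small $\varrho$ the last bound covers all of the original interval $(0,T)$. By Jensen's inequality,
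\[
\inf_{0<t<T}\int_{K_{2\varrho}}u^r\,dx\ge c(N,p,r)\,k^r\varrho^N=C\varrho^{N-r\beta_0}\to\infty .
\]
Choose $\varrho$ so that this quantity exceeds $n$, and let $u_n$ be the corresponding solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ext}]
Take $t_0=T_*$ and $\theta=T_*-t$, so that $\HH=\kappa^q$. The two rates follow from Theorem \ref{T:int}(i) and Theorem \ref{T:pt}. Moreover $\theta^{-1}\I_+\le C\theta^{(p-1)/\alpha}\to0$ as $\theta\to0$. By time continuity, $u(\cdot,T_*)=0$ on every compact subset of $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ell}]
If $\lambda_q>0$, apply Theorem \ref{T:pt} with $\theta=\eps^{-\alpha/q}\rho^{sp}m^\alpha$. Time continuity extends the bound to the slice $t_0$.

If $K=K(x,y)$, apply Theorem \ref{T:int}(ii) with $\theta=\rho^{sp}m^\alpha$. Then $\HH=2m^q$, and the statement follows for $r\le p-1$.

Finally, let $\lambda_q\le0$ and $r>p-1$; it suffices to consider finite $r$. Fix $K_{16\rho}\Subset E$ and $t_0=T/2$. For the solutions of Theorem \ref{T:sharp}, the infima $m_n$ are positive by Corollary \ref{C:ext} and tend to zero. So for any $c$ the intrinsic cylinders eventually lie in $E_T$, while $\|u_n(\cdot,t_0)\|_{L^r(K_\rho)}\to\infty$.
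\end{proof}

\end{document}
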